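\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\title{The Mixing Property for Sparse Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraph, expander mixing lemma, discrepancy, Ramanujan graph,
strong convergence, explicit construction, tensor completion}

\begin{document}

\begin{abstract}
Let $H$ be a $k$-regular $t$-partite hypergraph with many vertices. The
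\emph{mixing error} of $H$ measures how far the proportion of edges lying in a
product of $t$ vertex sets can be from the product of their densities. It is
never of smaller order than $k^{-1/2}$, and for $t=2$ this order is attained by
Ramanujan graphs. For $t\geq 3$, the explicit hypergraphs of Bilu and Hoory
have mixing error $O_t(k^{-1/(2t-2)})$.

We give explicit infinite families of every degree $k$ with mixing error
$O(k^{-2/5}\log^{5/2}k)$ when $t=3$, and $O(t^{5/3}k^{-1/3})$ for arbitrary $t$.
The first construction uses permutations that satisfy Ramanujan-type bounds for
several operators at once, and not only for the adjacency operator. As an
application, we reduce the number of entries needed for deterministic tensor
completion. We do not reach the optimal exponent $1/2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $A$ and $B$ be sets of vertices, of densities $\alpha$ and $\beta$, in a
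non-bipartite $k$-regular Ramanujan graph. By the Expander Mixing Lemma
\cite{AlCh88}, the probability that a random directed edge leads from $A$ to
$B$ differs from $\alpha\beta$ by at most $2k^{-1/2}\sqrt{\alpha\beta}$. Up to
the constant, no large $k$-regular graph does better. Since Ramanujan graphs can
be written down explicitly \cite{LPS88}, \cite{Morg94}, the problem of
constructing sparse graphs with optimal mixing is solved.

\medskip

The same problem makes sense for hypergraphs. Let $H$ be a collection of
$t$-tuples of vertices in which every vertex occurs $k$ times in every position.
Call $H$ \emph{$\veps$-mixing} if, for all vertex sets $A_1,\dots,A_t$ of
densities $\alpha_1,\dots,\alpha_t$, the proportion of tuples lying in
$A_1\times\dots\times A_t$ differs from $\alpha_1\cdots\alpha_t$ by at most
$\veps\min_{i\neq j}\sqrt{\alpha_i\alpha_j}$. This is the two-sided form of the
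\emph{$\veps$-homogeneity} of Bilu and Hoory \cite{BH04}. For a random
hypergraph, a union bound shows that the difference is $O_t(k^{-1/2})$. One would
like to match this explicitly, with $k$ fixed and the number of vertices tending
to infinity.

Friedman and Wigderson \cite{FW95} introduced a second eigenvalue for
hypergraphs, which controls mixing when the degree is large, and Conlon, Tidor
and Zhao \cite[\S4]{CTZ20} proved discrepancy bounds for certain hypergraphs of
polylogarithmic degree. In bounded degree, the standard construction is that of
\cite{BH04}, whose edges are the walks with $t$ vertices in an expander (see
also \cite{AFWZ95}). Starting from a Ramanujan graph, it gives
$\veps=O_t(k^{-1/(2t-2)})$. Harris and Zhu \cite{HZ21} proved a two-sided mixing
lemma for these hypergraphs and applied it to tensor completion.

Two familiar variations do somewhat better. Replacing walks by stars gives the
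exponent $1/t$ (Example~\ref{EX:star}; this is presumably folklore). If one does
not insist on the factor $\sqrt{\alpha_i\alpha_j}$, then the generator of
Impagliazzo, Nisan and Wigderson \cite{INW94} gives the exponent
$1/(2\lceil\log_2t\rceil)$. For $t=3$, the best of these exponents is $1/3$, and
for $t\geq4$ none exceeds $1/4$.

\medskip

In this work we improve the exponent for every $t\geq3$. Our main result is that
for every $k\geq2$ there are explicit $k$-regular $3$-partite hypergraphs, of
arbitrarily large size, which are $\veps$-mixing with
\[
\veps=O(k^{-2/5}\log^{5/2}k)
\]
(Theorem~\ref{TH:three}). For arbitrary $t$, a simpler construction gives
$\veps=13\,t^{5/3}k^{-1/3}$ (Theorem~\ref{TH:general}). It follows that a tensor
of order $t$, side $n$ and bounded atomic norm is determined up to mean square
error $\delta$ by an explicit set of $O_t(\delta^{-3}n)$ entries, and by
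$\delta^{-5/2-o(1)}n$ entries when $t=3$ (Corollary~\ref{CR:tensor}). With
hypergraphs of walks, the same argument requires $O_t(\delta^{-(2t-2)}n)$ entries.
These results fall short of the exponent $1/2$, which we leave open for all
$t\geq3$.

\medskip

Here is an outline of the method. We find a hypergraph of constant size, called a
\emph{pattern}, by exhaustive search, and place a copy of it on the neighborhood
of every vertex of an expander. Spreading a small object along an expander is a
well-established idea; see \cite{AC02}, \cite{RVW02}, \cite{HMMP24}, for instance.
The resulting hypergraph also resembles the generator of Nisan and Zuckerman
\cite{NZ96}. With a dense pattern, this already proves Theorem~\ref{TH:general}.

To pass the exponent $1/3$, we use a pattern which is too sparse to give a good
hypergraph by itself, and then move the three vertices of every edge by
independent expander steps. The error splits into correlations of two vertices
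and a correlation of all three. The sparse pattern is efficient for the former,
and the independent steps are efficient for the latter. Two points need care.

First, the pattern is efficient for pairs only if the errors made in different
neighborhoods cancel. To get this cancellation, we use permutations for which
certain quadratic expressions have nearly the same norm as in the regular
representation of a free group. These are supplied by O'Donnell and Wu
\cite{OW20}, who derandomized a theorem of Bordenave and Collins \cite{BC19}; they
were also used in \cite{HMZ26} to construct codes. Second, an expander step
contracts the $L^2$-norm, whereas a product of three functions is not controlled
by their $L^2$-norms. We overcome this by decomposing into level sets and treating
small and large sets separately, in the manner of \cite{FKS89} and \cite{BL06}.

\medskip

Chapter~\ref{sec:mixing} defines the mixing property and recalls the lower bound.
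Chapter~\ref{sec:permutations} collects what we need about expanding permutations,
and Chapter~\ref{sec:patterns} establishes the existence of suitable patterns.
The two constructions and the application to tensors are given in
Chapter~\ref{sec:constructions}.

\section*{Notation}

We write $[D]=\{1,\dots,D\}$. Logarithms are natural, and the constants implied by
$O(\cdot)$ are absolute unless a subscript indicates otherwise. Elements of a
multiset are always counted with multiplicity.

Every finite set $V$ carries the uniform probability measure. For $f,g:V\to\R$, we
let $\E f$ denote the mean of $f$, and put $\ip{f,g}=\E(fg)$ and
$\norm{f}=\ip{f,f}^{1/2}$. The \emph{density} of $A\subseteq V$ is $\E\one{A}$. If
$T$ is a linear combination of permutation operators on $V$, then $\norm{T}_0$
denotes the norm of its restriction to the functions of mean zero.

\section{Mixing Hypergraphs}
\label{sec:mixing}

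This preliminary chapter fixes our terminology and explains why $1/2$ is the best
exponent that one can hope for.

\medskip

Let $t\geq2$. A \emph{$t$-partite hypergraph} on a finite set $V$ is a nonempty
finite multiset $H$ of elements of $V^t$, called \emph{edges}. (The $t$ parts are
copies of $V$.) It is \emph{$k$-regular} if, for every $i\in[t]$ and $v\in V$,
exactly $k$ edges have $v$ as their $i$-th coordinate. For
$f_1,\dots,f_t:V\to\R$, set
\begin{align*}
H(f_1,\dots,f_t)&=\frac{1}{|H|}\sum_{x\in H}f_1(x_1)\cdots f_t(x_t)\ ,\\
\Delta_H(f_1,\dots,f_t)&=H(f_1,\dots,f_t)-\E f_1\cdots\E f_t\ .
\end{align*}
Both forms are multilinear. We write a set in place of its characteristic function
when it occurs as an argument.

\begin{dfn}
The hypergraph $H$ is \emph{$\veps$-mixing} if
\[
|\Delta_H(A_1,\dots,A_t)|\leq\veps\sqrt{\alpha_i\alpha_j}
\]
for all $A_1,\dots,A_t\subseteq V$ and all $i\neq j$, where $\alpha_i$ denotes the
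density of $A_i$.
\end{dfn}

\begin{example}\label{EX:trivial}
Every regular hypergraph is $1$-mixing, because both $H(A_1,\dots,A_t)$ and
$\alpha_1\cdots\alpha_t$ lie between $0$ and $\min_i\alpha_i$.
\end{example}

The following bound is well known.

\begin{prp}
If $H$ is $k$-regular and $\veps$-mixing, and $n=|V|\geq2k$, then
$\veps\geq\frac18k^{-1/2}$.
\end{prp}

\begin{proof}
Let $N_{xy}$ be the number of edges beginning with $(x,y)$, minus $k/n$. The rows
and columns of $N$ sum to zero, and $\sum_yN_{xy}^2\geq k-k^2/n\geq k/2$. By
Khintchine's inequality, with constant $1/\sqrt2$, there are signs $s_y$ such that
$\sum_x|\sum_yN_{xy}s_y|\geq n\sqrt k/2$. Let $B=\{y: s_y=1\}$ and
$r_x=\sum_{y\in B}N_{xy}=\frac12\sum_yN_{xy}s_y$. Since $\sum_xr_x=0$, the set
$A=\{x:r_x>0\}$ satisfies $\sum_{x\in A}r_x\geq n\sqrt k/8$. The left hand side
equals $kn\,\Delta_H(A,B,V,\dots,V)$.
\end{proof}

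\section{Permutations}
\label{sec:permutations}

All of our hypergraphs are assembled from permutations. This chapter recalls two
sources of expanding permutations and proves a mixing estimate for their
averaging operators.

\subsection{Systems of Permutations}

A \emph{$(t,D)$-system} on $V$ is a family of permutations $\pi_{i,a}$ of $V$,
indexed by $i\in[t]$ and $a\in[D]$. Given such a system, define
\[
U_{i,a}f=f\circ\pi_{i,a}\ ,\qquad P_i=\frac1D\sum_{a\in[D]}U_{i,a}\ ,\qquad
\sigma=\max_i\norm{P_i}_0\ .
\]
Whenever sets $A_1,\dots,A_t\subseteq V$ are under discussion, $\alpha_i$ denotes
the density of $A_i$, and we write
\[
g_i=P_i\one{A_i}\ ,\qquad F_i=g_i-\alpha_i\ .
\]
The function $g_i$ takes values in $\{0,\frac1D,\frac2D,\dots,1\}$, and
\begin{equation}\label{EQ:F}
\E F_i=0\ ,\qquad \norm{F_i}\leq\sigma\sqrt{\alpha_i}\ .
\end{equation}

\begin{lem}\label{LM:star}
For all $i\neq j$, we have
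$|\E(g_1\cdots g_t)-\alpha_1\cdots\alpha_t|\leq\binom t2\sigma^2\sqrt{\alpha_i\alpha_j}$.
\end{lem}

\begin{proof}
After renumbering, we may assume $\{i,j\}=\{t-1,t\}$. Put
$R_s=g_1\cdots g_s-\alpha_1\cdots\alpha_s$. Then $R_1=F_1$ and
\[
R_s=\alpha_sR_{s-1}+F_s\,g_1\cdots g_{s-1}\qquad(s\geq2)\ .
\]
By \eqref{EQ:F} and induction, $\norm{R_s}\leq s\sigma\sqrt{\alpha_s}$. Since $F_s$
has mean zero, we also have $\E R_s=\alpha_s\E R_{s-1}+\ip{F_s,R_{s-1}}$, and hence
\[
|\E R_s|\leq\alpha_s|\E R_{s-1}|+(s-1)\sigma^2\sqrt{\alpha_{s-1}\alpha_s}\ .
\]
As $\E R_1=0$, a second induction gives
$|\E R_s|\leq\binom s2\sigma^2\sqrt{\alpha_{s-1}\alpha_s}$ for $s\geq2$.
\end{proof}

\subsection{Ramanujan Graphs}

Systems with small $\sigma$ are obtained from the generators of a Ramanujan Cayley
graph, using the same permutations for every $i$.

\begin{thm}[Morgenstern; {\cite[Th.~5.13]{Morg94}}]\label{TH:Morgenstern}
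Let $q\geq2$ be a power of $2$. For every even $d\geq2$, there is an explicit
symmetric set of $q+1$ generators of $\mathrm{SL}_2(\F_{q^d})$ such that the
adjacency operator of the Cayley graph has norm at most $2\sqrt q$ on the functions
of mean zero.
\end{thm}

\subsection{Polynomials in Permutations}

Let $\Gamma$ be the free group on $u_1,\dots,u_r$. For $x\in\C[\Gamma]$, let
$\norm{x}_{\mathrm{reg}}$ be the norm of $x$ in the regular representation, and let
$x(U)$ be the operator obtained by substituting permutation operators
$U_1,\dots,U_r$ for the generators.

\begin{thm}[O'Donnell, Wu; \cite{OW20}]\label{TH:OW}
Fix a finite set $X\subseteq\C[\Gamma]$ and $\eta>0$. There is a deterministic
algorithm which, given $n$, runs in time polynomial in $n$ and outputs permutation
operators $U_1,\dots,U_r$ on a set $V$ such that $n\leq|V|=O_{X,\eta}(n)$ and
\[
\norm{x(U)}_0\leq\norm{x}_{\mathrm{reg}}+\eta\qquad\forall\,x\in X\ .
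\]
\end{thm}

The main theorem of \cite{OW20} is phrased for a self-adjoint polynomial with matrix
coefficients. The form above follows by applying it to the diagonal matrix with
entries $x^*x/\norm{x}_{\mathrm{reg}}^2$, where $0\neq x\in X$. We shall estimate the
right hand side by means of the following inequality.

\begin{thm}[Haagerup; {\cite[Lm.~1.4]{Haag79}}]\label{TH:Haagerup}
If $x=\sum_wc_ww\in\C[\Gamma]$ is supported on reduced words of length $s$, then
$\norm{x}_{\mathrm{reg}}\leq(s+1)(\sum_w|c_w|^2)^{1/2}$.
\end{thm}

\section{Patterns}
\label{sec:patterns}

A \emph{pattern} is a $t$-partite hypergraph on $[D]$, not necessarily regular. In
this chapter we attach a regular hypergraph to a pattern and a system of
permutations, and show that patterns of small discrepancy exist. In our
applications the size of the pattern does not depend on $|V|$, so it can be found by
exhaustive search.

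\subsection{The Hypergraph of a Pattern}

Let $S$ be a pattern with $m$ edges, and fix a $(t,D)$-system on $V$. Define the
multiset
\[
H_S=\{(\pi_{1,a_1}v,\dots,\pi_{t,a_t}v)\,:\,v\in V,\ a\in S\}\ .
\]
Each $a\in S$ contributes a $1$-regular hypergraph, so $H_S$ is $m$-regular. For
$A_i\subseteq V$ and $v\in V$, let
\[
A_i(v)=\{a\in[D]\,:\,\pi_{i,a}v\in A_i\}\ .
\]
Note that $A_i(v)$ has density $g_i(v)$ in $[D]$.

\begin{prp}\label{PR:local-global}
For all $A_1,\dots,A_t\subseteq V$ and $i\neq j$,
\[
|\Delta_{H_S}(A_1,\dots,A_t)|\leq\binom t2\sigma^2\sqrt{\alpha_i\alpha_j}
+\E_v|\Delta_S(A_1(v),\dots,A_t(v))|\ .
\]
\end{prp}

\begin{proof}
Grouping the edges of $H_S$ according to $v$, we get
\begin{align*}
H_S(A_1,\dots,A_t)&=\E_vS(A_1(v),\dots,A_t(v))\\
&=\E(g_1\cdots g_t)+\E_v\Delta_S(A_1(v),\dots,A_t(v))\ .
\end{align*}
Now apply Lemma~\ref{LM:star}.
\end{proof}

\begin{example}\label{EX:star}
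Take $S=[D]^t$, and take the system from Theorem~\ref{TH:Morgenstern}, with $D=q+1$.
The edges of $H_S$ are the $t$-tuples of neighbors of a vertex. Since $\Delta_S=0$ and
$\sigma^2\leq4/D$, this hypergraph has degree $k=D^t$ and is $2t^2k^{-1/t}$-mixing.
\end{example}

\subsection{Dense Patterns}

Our patterns consist of $m$ independent uniform elements of $[D]^t$. The number $N$ of
those which fall in a given subset of density $p$ is binomial, so Bernstein's
inequality \cite[\S2.8]{BLM13} gives
\begin{equation}\label{EQ:Bernstein}
\Pr\left(|N-mp|>\sqrt{2mpL}+L\right)\leq2e^{-L}\qquad\forall\,L>0\ .
\end{equation}
For the rest of this chapter, $\beta_i$ denotes the density of a set $B_i\subseteq[D]$.

\begin{lem}\label{LM:dense}
Let $t\geq2$, $D\geq3$ and $m\geq1$. There is a pattern $S$ with $m$ edges such that
for all $B_1,\dots,B_t\subseteq[D]$ and $i\neq j$,
\[
|\Delta_S(B_1,\dots,B_t)|\leq\left(\sqrt{\frac{2tD}{m}}+\frac{tD^2}{m}\right)\sqrt{\beta_i\beta_j}\ .
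\]
\end{lem}

\begin{proof}
Apply \eqref{EQ:Bernstein} with $L=tD$ to each of the $2^{tD}$ choices of
$(B_1,\dots,B_t)$. Since $2(2/e)^{tD}<1$, there is a pattern for which
\[
|\Delta_S(B_1,\dots,B_t)|\leq\sqrt{\frac{2tD\,\beta_1\cdots\beta_t}{m}}+\frac{tD}{m}
\]
always holds. If one of the sets is empty, then $\Delta_S(B_1,\dots,B_t)=0$. Otherwise,
use $\beta_1\cdots\beta_t\leq\beta_i\beta_j$ and $1\leq D\sqrt{\beta_i\beta_j}$.
\end{proof}

\subsection{Sparse Patterns}

When $t=3$, we need patterns with only about $D^2$ edges, and a discrepancy bound that
involves all three densities. Bounds of this shape appear in \cite{FW95} and, for Latin
squares, in \cite{LL16}.

\begin{lem}\label{LM:sparse}
Let $D\geq3$, $\ell=\log D$ and $D^2\leq m\leq32D^2$. There is a $3$-partite pattern $S$
with $m$ edges such that:
\begin{enumerate}
\item[(S1)] At most $52\ell$ edges of $S$ have prescribed values in any two given
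coordinates.
\item[(S2)] $|\Delta_S(B_1,B_2,B_3)|\leq52\ell D^{-1/2}\sqrt{\beta_1\beta_2\beta_3}$ for
all $B_1,B_2,B_3\subseteq[D]$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\ell\geq1$. Apply \eqref{EQ:Bernstein} with $L=4\ell$ to each of the $3D^2$
sets obtained by prescribing two coordinates. Apply it also to each nonempty box
$B_1\times B_2\times B_3$, with $L=3\ell(b_1+b_2+b_3)$, where $b_i=|B_i|$. There are at
most $D^{b_1+b_2+b_3}$ boxes with given side lengths, so the total probability of
failure is at most
\[
\frac6{D^2}+2\Big(\sum_{b\geq1}D^{-2b}\Big)^3<1\ .
\]
Fix an $S$ for which none of these failures occurs. For a set of the first kind we have
$mp\leq32$, and so $N\leq32+16\sqrt\ell+4\ell\leq52\ell$. This proves (S1).

Now consider a nonempty box, and put $b=b_1b_2b_3$. We claim that
$|N-mp|\leq52\ell\sqrt b$. By symmetry, we may assume $b_1\leq b_2\leq b_3$. Observe that
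$mp\leq32b/D$ and $L\leq9\ell b_3\leq9\ell D$. If $b_3\leq b_1b_2$, then
$b_3\leq\sqrt b$, and therefore
\[
|N-mp|\leq\sqrt{2mpL}+L\leq24\sqrt{\ell b}+9\ell\sqrt b\leq52\ell\sqrt b\ .
\]
If $b_3>b_1b_2$, then $b_1b_2\leq\sqrt b$. In this case the claim holds because
$0\leq N\leq52\ell b_1b_2$ by (S1), and $0\leq mp\leq32b_1b_2$. To obtain (S2), divide the
claim by $m\geq D^2$ and substitute $b=D^3\beta_1\beta_2\beta_3$.
\end{proof}

\section{Constructions}
\label{sec:constructions}

We now combine the patterns of Chapter~\ref{sec:patterns} with the permutations of
Chapter~\ref{sec:permutations}. Running times are measured with $t$ and $k$ fixed.

\subsection{Any Number of Parts}

\begin{thm}\label{TH:general}
Let $t\geq2$ and $k\geq1$. There is an infinite family of $k$-regular $t$-partite
hypergraphs which are $13\,t^{5/3}k^{-1/3}$-mixing. The $k$ edges having a given vertex in
a given position can be listed deterministically in time polynomial in $\log|V|$.
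\end{thm}

\begin{proof}
Let $x=(tk)^{1/3}$, let $q$ be the least power of $2$ with $q\geq\max\{x,2\}$, and let
$D=q+1$. Then $x\leq D\leq3x$. Theorem~\ref{TH:Morgenstern} gives $(t,D)$-systems with
$\sigma^2\leq4/D$ on the sets $V=\mathrm{SL}_2(\F_{q^d})$, $d$ even. Let $S$ be as in
Lemma~\ref{LM:dense}, with $m=k$. By the Cauchy--Schwarz inequality,
$\E\sqrt{g_ig_j}\leq\sqrt{\alpha_i\alpha_j}$. Proposition~\ref{PR:local-global} therefore
shows that $H_S$ is $\veps$-mixing for
\[
\veps=\frac{2t^2}{D}+\sqrt{\frac{2tD}{k}}+\frac{tD^2}{k}
\leq\Big(2+\frac{\sqrt6}{t}+9\Big)t^{5/3}k^{-1/3}\leq13\,t^{5/3}k^{-1/3}\ .
\]
Each edge through a given vertex is found by $t$ multiplications in
$\mathrm{SL}_2(\F_{q^d})$.
\end{proof}

\subsection{Three Parts}
\label{subsec:three}

We come to our main result.

\begin{thm}\label{TH:three}
There is an absolute constant $C$ with the following property. For every $k\geq2$, there is
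a deterministic algorithm which, given $n$, runs in time polynomial in $n$ and outputs a
$k$-regular $3$-partite hypergraph on a set $V$, with $n\leq|V|=O_k(n)$, which is
$\veps$-mixing for
\[
\veps=Ck^{-2/5}\log^{5/2}k\ .
\]
\end{thm}

By Example~\ref{EX:trivial}, we may assume $k\geq3^5$. Throughout this section, let
\[
D=\lfloor k^{1/5}\rfloor\ ,\qquad m=\lfloor k/D^3\rfloor\ ,\qquad\ell=\log D\ .
\]
Then $D\geq3$ and $D^2\leq m\leq32D^2$, so we can fix a pattern $S$ as in
Lemma~\ref{LM:sparse}. Given a $(3,D)$-system and $i\neq j$, put
\[
M_{ij}=\frac1m\sum_{a\in S}U_{i,a_i}^{-1}U_{j,a_j}\ .
\]
These operators describe $H_S$ when one coordinate is ignored. For example,
$H_S(f,h,1)=\ip{f,M_{12}h}$. Three lemmas precede the proof of the theorem.

\begin{lem}\label{LM:system}
Given $n$, one can construct in deterministic polynomial time a $(3,D)$-system on a set $V$,
with $n\leq|V|=O_k(n)$, such that
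\begin{equation}\label{EQ:system}
\sigma\leq\frac{3}{\sqrt D}\qquad\text{and}\qquad
\norm{M_{ij}}_0\leq\frac{23\sqrt\ell}{D}\quad\forall\,i\neq j\ .
\end{equation}
\end{lem}

\begin{proof}
In the group algebra of the free group on $3D$ generators $u_{i,a}$, consider
\[
x_i=\frac1D\sum_{a\in[D]}u_{i,a}\ ,\qquad
x_{ij}=\frac1m\sum_{a\in S}u_{i,a_i}^{-1}u_{j,a_j}\quad(i\neq j)\ .
\]
Theorem~\ref{TH:Haagerup} gives $\norm{x_i}_{\mathrm{reg}}\leq2/\sqrt D$. The element $x_{ij}$
is supported on reduced words of length $2$. Its coefficients are nonnegative, they sum to
$1$, and by (S1) none exceeds $52\ell/m$. Hence
\[
\norm{x_{ij}}_{\mathrm{reg}}\leq3\sqrt{52\ell/m}\leq22\sqrt\ell/D\ .
\]
Now apply Theorem~\ref{TH:OW} to these elements, with $\eta=1/D$.
\end{proof}

Henceforth, fix a system satisfying \eqref{EQ:system}, and write $G=H_S$.

\begin{lem}\label{LM:core}
For all $A_1,A_2,A_3\subseteq V$,
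\[
|\Delta_G(A_1,A_2,A_3)|=O(\ell)\,\sqrt{\alpha_1\alpha_2}\,
\left(\sqrt{\frac{\alpha_3}{D}}+\frac1D\right)\ .
\]
The same holds after any permutation of the indices on the right hand side.
\end{lem}

\begin{proof}
Conditions (S2) and \eqref{EQ:system} are symmetric in the three coordinates. It is therefore
enough to prove the displayed estimate, and we may assume $\alpha_1\leq\alpha_2$.

Suppose first that $\alpha_2\leq1/D$, so that
$\alpha_1\alpha_2\leq\sqrt{\alpha_1\alpha_2}/D$. Then
\begin{align*}
0\leq G(A_1,A_2,A_3)\leq\ip{\one{A_1},M_{12}\one{A_2}}
&\leq\alpha_1\alpha_2+\norm{M_{12}}_0\sqrt{\alpha_1\alpha_2}\\
&\leq\frac{24\sqrt\ell}{D}\sqrt{\alpha_1\alpha_2}\ .
\end{align*}
The number $\alpha_1\alpha_2\alpha_3$ lies in the same interval, so we are done in this case.

Suppose now that $\alpha_2>1/D$. By Proposition~\ref{PR:local-global} and (S2),
\begin{equation}\label{EQ:core}
|\Delta_G(A_1,A_2,A_3)|\leq\frac{27}{D}\sqrt{\alpha_1\alpha_2}
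+\frac{52\ell}{\sqrt D}\,\E\sqrt{g_1g_2g_3}\ .
\end{equation}
Using \eqref{EQ:F} and $D^{-1/2}<\sqrt{\alpha_2}$, we find that
\begin{align*}
\E(g_2g_3)=\alpha_2\alpha_3+\ip{F_2,F_3}
&\leq\alpha_2\alpha_3+\frac9D\sqrt{\alpha_2\alpha_3}\\
&\leq\alpha_2\Big(\alpha_3+9\sqrt{\frac{\alpha_3}{D}}\,\Big)
\leq9\alpha_2\Big(\sqrt{\alpha_3}+\frac1{\sqrt D}\Big)^2\ .
\end{align*}
Thus, by the Cauchy--Schwarz inequality,
\[
\E\sqrt{g_1g_2g_3}\leq\sqrt{\E g_1}\,\sqrt{\E(g_2g_3)}
\leq3\sqrt{\alpha_1\alpha_2}\,\Big(\sqrt{\alpha_3}+\frac1{\sqrt D}\Big)\ .
\]
Substituting this in \eqref{EQ:core} completes the proof.
\end{proof}

We intend to apply Lemma~\ref{LM:core} to the level sets of the functions $F_i$. For
$u\in[0,1]$, define a set $E_i(u)\subseteq V$ and a sign $s_i(u)$ by
\[
(E_i(u),s_i(u))=\left\{\begin{array}{ll}
(\{v:g_i(v)>u\},\,+1) & u\geq\alpha_i\ ,\\[2pt]
(\{v:g_i(v)\leq u\},\,-1) & u<\alpha_i\ ,
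\end{array}\right.
\]
and let $e_i(u)$ be the density of $E_i(u)$. Since $0\leq g_i\leq1$, we have
\begin{equation}\label{EQ:layers}
F_i=\int_0^1s_i(u)\one{E_i(u)}\,du\ .
\end{equation}

\begin{lem}\label{LM:levels}
$\displaystyle\int_0^1\sqrt{e_i(u)}\,du\leq5\sqrt{\frac{\ell\alpha_i}{D}}$.
\end{lem}

\begin{proof}
We omit the index $i$ and divide $[0,1]$ into three parts.

For $\alpha\leq u<\alpha+1/D$, the function $g$ is positive on $E(u)$, hence at least $1/D$
there. As $\E g=\alpha$, this gives $e(u)\leq D\alpha$. These $u$ therefore contribute at most
$\sqrt{\alpha/D}$ to the integral.

The $u\geq0$ with $\alpha-1/D<u<\alpha$ form an interval of length
$\min\{\alpha,1/D\}\leq\sqrt{\alpha/D}$. Since $e(u)\leq1$, they too contribute at most
$\sqrt{\alpha/D}$.

Let $J$ be the set of the remaining $u$, namely, those with $|u-\alpha|\geq1/D$. Apart from
endpoints, a vertex $v$ lies in $E(u)$ precisely when $u$ is between $\alpha$ and $g(v)$. Hence
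$\int_0^1e(u)|u-\alpha|\,du=\frac12\norm F^2$. In addition,
$\int_J|u-\alpha|^{-1}du\leq2\ell$. The Cauchy--Schwarz inequality, \eqref{EQ:F} and
\eqref{EQ:system} now give
\[
\int_J\sqrt{e(u)}\,du\leq\sqrt\ell\,\norm F\leq3\sqrt{\frac{\ell\alpha}{D}}\ .
\]
The lemma follows by adding the three contributions, since $\ell\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:three}]
Let $H$ be the multiset
\[
H=\{(\pi_{1,b_1}x_1,\ \pi_{2,b_2}x_2,\ \pi_{3,b_3}x_3)\,:\,x\in G,\ b\in[D]^3\}\ .
\]
Then $H$ is $mD^3$-regular, and it can be written down in polynomial time by
Lemma~\ref{LM:system}. Since $b_1,b_2,b_3$ vary independently, we have
$H(f_1,f_2,f_3)=G(P_1f_1,P_2f_2,P_3f_3)$.

Let $A_1,A_2,A_3\subseteq V$. We claim that
\begin{equation}\label{EQ:goal}
|\Delta_H(A_1,A_2,A_3)|=O(\ell^{5/2}D^{-2})\sqrt{\alpha_i\alpha_j}\qquad\forall\,i\neq j\ .
\end{equation}
By symmetry, it is enough to treat $\{i,j\}=\{1,2\}$. We have
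$\Delta_H(A_1,A_2,A_3)=\Delta_G(g_1,g_2,g_3)$. Since $G$ is regular, $\Delta_G$ vanishes when two
of its arguments are constant. Expanding $g_i=\alpha_i+F_i$ therefore yields
\begin{align*}
\Delta_H(A_1,A_2,A_3)={}&\alpha_3\ip{F_1,M_{12}F_2}+\alpha_2\ip{F_1,M_{13}F_3}
+\alpha_1\ip{F_2,M_{23}F_3}\\
&+\Delta_G(F_1,F_2,F_3)\ .
\end{align*}
By \eqref{EQ:F} and \eqref{EQ:system}, each of the first three terms has absolute value at most
\[
\frac{23\sqrt\ell}{D}\cdot\frac9D\cdot\sqrt{\alpha_1\alpha_2\alpha_3}
=O(\ell^{1/2}D^{-2})\sqrt{\alpha_1\alpha_2}\ .
\]
For the last term, substitute \eqref{EQ:layers}, apply Lemma~\ref{LM:core} to the sets
$E_1(u_1)$, $E_2(u_2)$, $E_3(u_3)$, and then use Lemma~\ref{LM:levels}:
\begin{align*}
|\Delta_G(F_1,F_2,F_3)|
&\leq\int_{[0,1]^3}|\Delta_G(E_1(u_1),E_2(u_2),E_3(u_3))|\,du_1\,du_2\,du_3\\
&=O(\ell)\Big(\int_0^1\!\sqrt{e_1}\Big)\Big(\int_0^1\!\sqrt{e_2}\Big)
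\Big(\frac1{\sqrt D}\int_0^1\!\sqrt{e_3}+\frac1D\Big)\\
&=O(\ell)\cdot\frac{\ell\sqrt{\alpha_1\alpha_2}}{D}\cdot\frac{\sqrt\ell}{D}\ .
\end{align*}
This proves \eqref{EQ:goal}.

It remains to adjust the degree. Add to $H$ exactly $k-mD^3<D^3$ copies of the $1$-regular
hypergraph $\{(v,v,v):v\in V\}$. The result is $k$-regular, and the new edges make up a
proportion of at most $D^3/k\leq D^{-2}$ of all edges. By Example~\ref{EX:trivial}, they increase
the mixing error by at most $D^{-2}$. Finally, $D\geq\frac12k^{1/5}$ and $\ell\leq\log k$, so the
mixing error is $O(k^{-2/5}\log^{5/2}k)$.
\end{proof}

\subsection{Consequences}

We apply the constructions to tensor completion, following the argument of Harris and Zhu
\cite{HZ21}. For $T:V^t\to\R$, the \emph{atomic norm} $\norm T_*$ is the infimum of $\sum_r|c_r|$
over all expressions
\[
T=\sum_rc_r\,f_{r,1}\otimes\dots\otimes f_{r,t}\qquad\text{with}\quad f_{r,i}:V\to[-1,1]\ .
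\]

\begin{cor}\label{CR:tensor}
Let $t\geq3$ and $0<\delta\leq R^2/2$, and put $K=R^2/\delta$. For infinitely many sizes $|V|$,
there is an explicit set $\Omega\subseteq V^t$ with $|\Omega|=O_t(K^3|V|)$ and the following
property: Any two tensors $T,T'$ of atomic norm at most $R$ which agree on $\Omega$ satisfy
$\E(T-T')^2\leq\delta$. When $t=3$, one can take $|\Omega|=O(K^{5/2}(\log K)^{25/4}|V|)$.
\end{cor}

\begin{proof}
Let $H$ be $k$-regular and $\veps$-mixing, and let $\Omega$ be its set of edges, so that
$|\Omega|\leq k|V|$. Any $f:V\to[-1,1]$ equals $\int_0^1(\one{\{f>u\}}-\one{\{f<-u\}})\,du$. Hence
$|\Delta_H(f_1,\dots,f_t)|\leq2^t\veps$ for all such functions $f_1,\dots,f_t$. Consequently, the
mean of a tensor $Q$ over $H$ differs from $\E Q$ by at most $2^t\veps\norm Q_*$.

Take $Q=(T-T')^2$, which vanishes on $H$. The atomic norm is submultiplicative under pointwise
products, so $\norm Q_*\leq4R^2$ and $\E Q\leq2^{t+2}R^2\veps$. It is left to choose $k$ in
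Theorem~\ref{TH:general} or Theorem~\ref{TH:three} so that $\veps\leq2^{-t-2}K^{-1}$.
\end{proof}

\subsection{A Remark about the Exponent}

The exponent $2/5$ cannot be improved just by changing the parameters in our estimates. Suppose that
the pattern has $m$ edges on $[D]$ and that the three independent steps have degree $D'$, so that
$k=mD'^3$. Ignoring logarithms, the argument of \ref{subsec:three} then involves the error terms
\[
\veps_1=\frac{1}{D'\sqrt m}\ ,\qquad\veps_2=\frac1{D'D}\ ,\qquad
\veps_3=\frac{1}{D'^{3/2}}\sqrt{\frac Dm}\ .
\]
The first two come from pairs of coordinates, and the third from the discrepancy of the pattern. They
satisfy $\veps_1^2\veps_2\veps_3^2=k^{-2}$, so one of them is at least $k^{-2/5}$. The factor
$\sqrt D$ in $\veps_3$ is the price of bounding the error in each neighborhood separately, as in
Proposition~\ref{PR:local-global}. For pairs of coordinates, Theorem~\ref{TH:OW} allowed us to avoid
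this price. An analogous cancellation for triples would be a natural route to the exponent $1/2$.

\end{document}
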